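\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\f}{\mathcal F}
\newcommand{\dd}{\mathfrak d}
\newcommand{\one}{\mathbf 1}
\newcommand{\br}[1]{\langle #1\rangle}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title{Berry--Esseen bounds for martingales with mixed Gaussian limits, and the exact rate for realized variance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Berry--Esseen inequality for martingales whose asymptotic variance is random. It holds on any filtered probability space and covers stable convergence and studentization. The error is controlled by moments and by the conditional correlation between each increment and the variance still to come. For studentized realized variance with leverage, we obtain the optimal rate $n^{-1/2}$ for bounded volatilities that need not be Markovian or continuous. For rough volatility with Hurst index $H<1/2$, we show that the exact rate is $n^{-H}$ and identify the leading term.
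\end{abstract}

\section{Introduction}

This paper determines rates of convergence in the martingale central limit theorem when the limit is mixed Gaussian. Let $\xi_1,\dots,\xi_n$ be a row of an array of martingale differences. Let $v_i$ measure the variance of $\xi_i$, for instance $v_i=\xi_i^2$ or $v_i=\E[\xi_i^2|\f_{i-1}]$, and put
\[
S_n=\sum_{i=1}^n\xi_i,\qquad V_n=\sum_{i=1}^n v_i .
\]
Suppose that $V_n$ converges to a positive random variable $\mathcal V$. The stable limit theorems of \cite{HH,J97} give conditions under which $S_n$ converges stably to $\sqrt{\mathcal V}N$, with $N$ an independent standard Gaussian variable, so that $S_n/\sqrt{V_n}$ is asymptotically normal. Inference from high-frequency data rests on these theorems \cite{JP}. The basic example is the studentized realized variance \cite{BNS} of a process $dX_t=b_tdt+\sigma_tdW_t$,
\begin{equation}\label{RV}
\mathcal T_n=\frac{\sqrt n\big(\sum_{i=1}^n(\Delta_iX)^2-\int_0^1\sigma_t^2dt\big)}{\big(\tfrac23 n\sum_{i=1}^n(\Delta_iX)^4\big)^{1/2}},\qquad \Delta_iX=X_{i/n}-X_{(i-1)/n}.
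\end{equation}

For a constant $\mathcal V$, the speed of convergence is well understood through the work of Heyde and Brown \cite{HB}, Bolthausen \cite{Bol}, Haeusler \cite{Hae} and Mourrat \cite{Mou}. See also \cite{FS} for self-normalized martingales and \cite{WLKR} for vectors. These bounds either require $V_n$ to be constant or contain a norm of $V_n-1$, even in the self-normalized case. They give no information when $\mathcal V$ is random.

The rates known for random $\mathcal V$ rely on a special structure of the underlying noise. Nourdin, Nualart and Peccati \cite{NNP} work on the Wiener space and Herry \cite{Her} on the Poisson space. The expansions of Yoshida \cite{Yos} and of Podolskij and Yoshida \cite{PY} require smoothness and non-degeneracy in the sense of Malliavin calculus. Those of \cite{GM,HV} for \eqref{RV} exclude leverage, that is, dependence between $\sigma$ and $W$. Amorino, Jaramillo and Podolskij \cite{AJP}, whose paper is our starting point, use Stein's method to treat statistics of L\'evy processes in a distance based on test functions with five derivatives. They suggest that stochastic differential equations might be tractable, and they regard general martingales as out of reach.

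We treat general martingales, in the Kolmogorov distance. Our main result, Theorem \ref{main}, is an inequality with absolute constants that is valid for every adapted array. The distance from $V_n$ to a constant does not appear in it. Its place is taken by \emph{leverage coefficients}, which measure how much one increment reveals about the variance that follows it. Two consequences concern \eqref{RV}. Theorem \ref{thRV} gives the rate $n^{-1/2}$ for bounded volatilities with two Malliavin derivatives. Theorem \ref{thEdge} shows that in rough volatility models with leverage, such as the rough Bergomi model \cite{BFG},
\[
\P[\mathcal T_n\le x]=\Phi(x)+\mu\,n^{-H}\varphi(x)+o(n^{-H})\quad\text{uniformly in }x,
\]
with an explicit $\mu>0$. Empirical estimates of $H$ are near $0.1$ \cite{GJR}, in which case the standard normal approximation improves extremely slowly with $n$. Theorem \ref{thSDE} treats L\'evy-driven equations.

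The proof is a Lindeberg argument. From Bolthausen \cite{Bol} we take the ideas of smoothing by the remaining variance and of bounding concentration probabilities by the unknown distance itself. The removal of a logarithm through regularity of conditional third moments also goes back to \cite{Bol}; see \cite{Renz} as well. Gaussian comparisons with an anticipating variance occur in \cite{Yos,NNP,AJP}. The new step is to run the interpolation with the anticipating variance in an arbitrary filtration, and to localize the resulting errors by adapted weights.

Section \ref{setting} introduces the coefficients and hypotheses, and Section \ref{results} states the results. Sections \ref{pfsmooth}--\ref{pfreg} prove the general bounds, and Section \ref{pfappl} proves the applications. Two technical lemmas are proved in Section \ref{tech}.

\subsection*{Notation}
The letter $C$ denotes positive constants that do not depend on $n$ and may vary. The variables $N,N'$ are standard Gaussian and independent of everything else, with distribution function $\Phi$ and density $\varphi$. We write $d_K$ for the Kolmogorov distance and $\|\cdot\|_p$ for the norm of $L^p(\P)$. For $a>0$ we put $\br a=a+1/a$. Throughout, $n\ge2$, $t_i=i/n$ and $I_i=(t_{i-1},t_i]$.

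\section{The setting and overview}\label{setting}

Let $(\f_i)_{0\le i\le n}$ be a filtration on $(\Omega,\f,\P)$, and write $\E_i=\E[\,\cdot\,|\f_i]$. Let $\xi_i\in\R$ and $v_i\ge0$ be $\f_i$-measurable. All these objects may depend on $n$. We do not assume the martingale property, since the coefficients below measure any departure from it. Put
\[
S_i=\sum_{j\le i}\xi_j,\quad V_i=\sum_{j\le i}v_j,\quad V=V_n+\frac1n,\quad R_i=V-V_i,\quad r_i=\frac{n-i+1}{n},\quad A_i=\frac{R_i}{r_i}.
\]
Thus $A_i$ is the average variance per unit of time after step $i$. The term $1/n$ only prevents division by zero.

Let $q\ge3$ be the absolute constant of Theorem \ref{main}, and let
\[
\mathcal C=\big\{\phi\in C^2(0,\infty):\ |\phi^{(j)}(a)|\le\br a^q\text{ for }a>0,\ j=0,1,2\big\}.
\]
To quantify stable convergence, we fix an $\f$-measurable variable $F$ with $|F|\le1$. Unless stated otherwise, $F=1$. The \emph{leverage} of a random variable $\eta$ at step $i$ is
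\begin{equation}\label{lev}
\ell_i(\eta)=\max_{G\in\{1,F\}}\ \sup_{\phi\in\mathcal C}\big|\E_{i-1}[\eta\,G\,\phi(A_i)]\big|.
\end{equation}
We compute it with a regular conditional law of $(\eta,F,A_i)$. The supremum is then the same over a countable dense subset of $\mathcal C$, and $\phi$ may depend on $\f_{i-1}$-measurable parameters. The principal coefficient is
\[
\lambda_i=\ell_i(\xi_i)+r_i^{-1/2}\,\ell_i(\xi_i^2-v_i).
\]
If $\E_{i-1}\xi_i=0$ and $M_j=\E_j[F\phi(A_i)]$, then $\E_{i-1}[\xi_iF\phi(A_i)]=\E_{i-1}[\xi_i(M_i-M_{i-1})]$. Hence $\ell_i(\xi_i)$ is a quantitative form of the orthogonality condition in Jacod's theorem \cite{J97}.

\medskip\noindent\textbf{A representative statement}

\begin{theo}[Special case of Theorem \ref{reg}]\label{repr}
Let $\xi_i$ be martingale differences with $|\xi_i|\le B/\sqrt n$ and $\E_{i-1}\xi_i^2\ge1/(Bn)$. Take either $v_i=\xi_i^2$ or $v_i=\E_{i-1}\xi_i^2$. Then, with $C$ depending only on $B$,
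\[
d_K\Big(\frac{S_n}{\sqrt{V_n}},N\Big)\le C\Big(\frac{\log n}{\sqrt n}+\sum_{i=1}^n r_i^{-1/4}\|\lambda_i\|_2\Big).
\]
\end{theo}

For $v_i=\xi_i^2$ we simply have $\lambda_i=\ell_i(\xi_i)$. If $v_i=\E_{i-1}\xi_i^2$ and $V_n$ is constant, then $A_i$ is $\f_{i-1}$-measurable and $\lambda_i=0$. We recover the order $n^{-1/2}\log n$, which Bolthausen \cite{Bol} showed to be optimal for bounded martingale differences with constant $V_n$. Theorem \ref{thEdge} shows that the leverage term can be the true order of the error.

\medskip\noindent\textbf{Conditions on the array}

\noindent Theorem \ref{main} needs no hypothesis. Its right-hand side simplifies under moment conditions on the four variables
\begin{equation}\label{four}
\sqrt n\,\xi_i,\qquad nv_i,\qquad n\E_{i-1}\xi_i,\qquad 1/\alpha_i,\quad\text{where }\alpha_i=n^{-1}+n\E_{i-1}v_i .
\end{equation}

\noindent\textit{Hypothesis $\mathbf H_1$.} For each $p<\infty$, the variables \eqref{four} are bounded in $L^p$, uniformly in $i$ and $n$.

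\smallskip\noindent\textit{Hypothesis $\mathbf H_2$.} For each $p<\infty$, their $p$-th absolute moments given $\f_{i-1}$ are almost surely bounded by a constant $C_p$.

\medskip\noindent\textbf{Conditions on the volatility}

\noindent For \eqref{RV}, we work on the product of the Wiener space of $W$ with an arbitrary filtered probability space. The processes $b$ and $\sigma>0$ are predictable for the product filtration. We denote by $D$ the Malliavin derivative with respect to $W$ alone \cite{Nua}. For $H\in(0,1/2]$, let $K(t)=t^{H-1/2}$.

\smallskip\noindent\textit{Hypothesis $\mathbf V(H)$.} For each $p<\infty$ and $u\le1$, we have $b_u,\sigma_u\in\mathbb D^{2,p}$ and $\|b_u\|_p+\|\br{\sigma_u}\|_p\le C_p$. Moreover, for $s<t<u$,
\begin{gather*}
\|D_t\sigma_u\|_p+\|D_tb_u\|_p\le C_pK(u-t),\\
\|D_sD_t\sigma_u\|_p+\|D_sD_tb_u\|_p\le C_pK(t-s)K(u-t).
\end{gather*}
No regularity is required in the other sources of randomness, so the volatility may jump. The case $H=1/2$ is that of smooth functions of diffusions.

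\section{Main results}\label{results}

\noindent\textbf{Inequalities for arbitrary arrays}

\noindent We begin with smooth test functions. In this first statement only, $\xi_i\in\R^d$, the $v_i$ are positive semidefinite $d\times d$ matrices, and $Y$ is any random vector in $\R^l$. Let
\[
\ell_i^{[k]}(\eta)=\sup_\phi\big|\E_{i-1}[\eta\,\phi(V_n-V_i,Y)]\big|,
\]
where $\phi$ ranges over the $C^k$ functions whose derivatives of orders $0,\dots,k$ are bounded by one.

\begin{theo}\label{smooth}
Let $f\in C^5(\R^d\times\R^l)$ have derivatives of orders $0,\dots,5$ bounded by one. With $N$ standard Gaussian in $\R^d$ and $C=C(d,l)$,
\[
\big|\E f(S_n,Y)-\E f(V_n^{1/2}N,Y)\big|\le C\sum_{i=1}^n\E\Big[\ell_i^{[2]}(\xi_i)+\ell_i^{[1]}(\xi_i\xi_i^\top-v_i)+|\xi_i|^3+|v_i|^{3/2}\Big].
\]
\end{theo}

When $Y$ is absent and $d=1$, this bounds the distance used in \cite{AJP}. The variance may degenerate.

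We now turn to the Kolmogorov distance. For $\beta\in\{0,1/2\}$, put
\[
T=V^{-\beta}S_n,\qquad U=V^{1/2-\beta}N,\qquad \dd=1+\E V^{\beta-1/2},
\]
\[
\Delta(F)=\sup_{x\in\R}\big|\E[F\one_{\{T\le x\}}]-\E[F\one_{\{U\le x\}}]\big|.
\]
The choice $\beta=0$ compares $S_n$ with $\sqrt VN$, and $\beta=1/2$ compares the studentized sum with $N$. We measure errors in the norms
\begin{equation}\label{norm}
\|Z\|_{(i)}=\sup\big\{r_i^{-1/2}\E[|Z|J]:\ 0\le J\le1,\ \E J\le r_i^{1/2}\big\}\le r_i^{-1/(2p)}\|Z\|_p,
\end{equation}
where the inequality, valid for $1\le p\le\infty$, is H\"older's. Finally, let $\kappa_i$ be any $\f_{i-1}$-measurable variables, with $\kappa_0=0$. They serve as a proxy for the local skewness and may be taken to be zero. Define
\begin{align*}
\Gamma_i&=\sqrt n|\xi_i|+nv_i+\br{A_i}+\br V+r_i^{-1/2}|S_n-S_{i-1}|+r_i^{1/4}|S_{i-1}|+|\kappa_i|,\\
w_i&=\E_{i-1}\Gamma_i^{2q},\qquad\qquad e_i=n^{-2}r_i^{-3/2}+n^{-3/2}r_i^{-3/4},\\
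\mathcal L_i&=\lambda_i+r_i^{-1}\ell_i(\xi_i^3-n^{-3/2}\kappa_i)+n^{-1/2}|\kappa_i-\kappa_{i-1}|+e_i .
\end{align*}
Note that $\sum_ie_i\le Cn^{-1/2}$.

\begin{theo}\label{main}
There are absolute constants $q\ge3$ and $C$ such that, for every adapted array, every $F$, every $(\kappa_i)$ and $\beta\in\{0,1/2\}$,
\[
\Delta(F)\le C\,\dd\sum_{i=1}^n\|w_i\mathcal L_i\|_{(i)}.
\]
\end{theo}

\noindent\textbf{Rates under moment conditions}

\begin{theo}\label{reg}
The following bounds hold with constants that do not depend on $F$.
\begin{enumerate}
\item Under $\mathbf H_1$, for each $p\in[2,\infty)$,
\[
\Delta(F)\le C_p\Big(n^{-1/2+1/p}+\sum_{i=1}^nr_i^{-1/p}\|\lambda_i\|_p\Big).
\]
\item Under $\mathbf H_2$,
\[
\Delta(F)\le C\Big(n^{-1/2}\log n+\sum_{i=1}^nr_i^{-1/4}\|\lambda_i\|_2\Big).
\]
\item The factor $\log n$ in part 2 can be dropped if there are uniformly bounded $\f_{i-1}$-measurable variables $\tilde\kappa_i$ such that
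\begin{equation}\label{skew}
\|\tilde\kappa_i-\tilde\kappa_j\|_2\le C|t_i-t_j|^{1/2},\qquad\big\|\ell_i(\xi_i^3-n^{-3/2}\tilde\kappa_i)\big\|_2\le Cn^{-7/4}.
\end{equation}
\end{enumerate}
The same bounds hold for $d_K(S_n/\sqrt{V_n},N)$, whatever value the ratio is given on $\{V_n=0\}$.
\end{theo}

\noindent\textbf{Realized variance}

\begin{theo}\label{thRV}
Assume $\mathbf V(H)$, and let $\mathcal T_n$ be given by \eqref{RV}.
\begin{enumerate}
\item If $H<1/2$, then $d_K(\mathcal T_n,N)\le Cn^{-H}$.
\item If $H=1/2$, then $d_K(\mathcal T_n,N)\le C_\varepsilon n^{-1/2+\varepsilon}$ for every $\varepsilon>0$.
\item If $H=1/2$, the processes $b,\sigma,1/\sigma$ are bounded, and $\|\sigma_t-\sigma_s\|_2\le C|t-s|^{1/2}$, then $d_K(\mathcal T_n,N)\le Cn^{-1/2}$.
\end{enumerate}
\end{theo}

The order in part 3 is attained already for constant volatility \cite{GM,HV}. To show that part 1 is also exact, let $H<1/2$, $b=0$ and
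\begin{equation}\label{rough}
\sigma_t=f(m(t)+B_t),\qquad B_t=\int_0^tK(t-s)\big(\varrho\,dW_s+\sqrt{1-\varrho^2}\,dW^\perp_s\big).
\end{equation}
Here $W^\perp$ is a Brownian motion independent of $W$, $|\varrho|\le1$, and $m$ is a deterministic $H$-H\"older function. We assume that $f\in C^3(\R)$, $f>0$, $f'>0$, and that $1/f,f,f',f'',f'''$ grow at most exponentially. The choice $f(x)=e^{\nu x}$, $\nu>0$, gives the rough Bergomi model. Put $\dot\sigma_t=f'(m(t)+B_t)$, $\mathcal V=2\int_0^1\sigma_t^4dt$ and
\[
\mu=\frac{32\varrho^2}{(2H+1)(2H+3)}\,\E\Big[\mathcal V^{-3/2}\int_0^1\!\!\int_t^1\sigma_t\dot\sigma_t\,\sigma_u^3\dot\sigma_u\,K(u-t)\,du\,dt\Big].
\]

\begin{theo}\label{thEdge}
In the model \eqref{rough},
\[
\sup_{x\in\R}\big|\P[\mathcal T_n\le x]-\Phi(x)-\mu n^{-H}\varphi(x)\big|=o(n^{-H}).
\]
Consequently $n^Hd_K(\mathcal T_n,N)\to\mu/\sqrt{2\pi}$, and this limit is positive whenever $\varrho\ne0$.
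\end{theo}

In particular, one-sided confidence intervals for the integrated variance have a coverage error of exact order $n^{-H}$ when $\varrho\neq0$. For symmetric two-sided intervals the leading terms cancel.

\medskip\noindent\textbf{L\'evy-driven equations}

\noindent Let $L$ be a L\'evy process in $\R^l$ with moments of all orders. Let $Y^y$ solve $dY_t=\varsigma(Y_{t-})dL_t$ in $\R^d$ with $Y_0=y$, where $\varsigma$ is smooth and bounded with bounded derivatives. We write $Y$ for the solution from a fixed starting point. For uniformly bounded measurable functions $g_n$, consider
\[
Z^{(n)}=\frac1{\sqrt n}\sum_{i=1}^n\big(g_n(Y_{t_{i-1}},\Delta_iY)-\E_{i-1}g_n(Y_{t_{i-1}},\Delta_iY)\big).
\]
Let $\eta_n(y)$ be the variable $g_n(y,Y^y_{1/n}-y)$ minus its mean. For $\mathfrak g\in C_b^2(\R^d)$ with $\inf\mathfrak g>0$, put
\[
\mathfrak b_n=\sup_y|\E\eta_n(y)^2-\mathfrak g(y)|,\qquad\mathfrak c_n=\sup_y|\E[\eta_n(y)Y^y_{1/n}]|.
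\]

\begin{theo}\label{thSDE}
We have
\[
d_K\Big(Z^{(n)},\Big(\int_0^1\mathfrak g(Y_t)dt\Big)^{1/2}N\Big)\le C\big(n^{-1/2}\log n+\mathfrak b_n+\sqrt n\,\mathfrak c_n\big).
\]
The logarithm can be dropped if $\sup_y|\E\eta_n(y)^3-\mathfrak k(y)|\le Cn^{-1/4}$ for a bounded Lipschitz function $\mathfrak k$.
\end{theo}

Since $Y_{1/n}^y-y=\varsigma(y)L_{1/n}+O(1/n)$ in $L^2$, we have $\mathfrak c_n\le C(\E|L_{1/n}|+1/n)$. If $\E|L_t|\le Ct^{1/\alpha}$, this produces the term $n^{1/2-1/\alpha}$ found in \cite{AJP} for L\'evy processes.

\begin{rem}
Theorem \ref{main} is one-dimensional, and it is informative when the remaining variance $R_i$ is comparable with the remaining time $r_i$. Otherwise only Theorem \ref{smooth} is useful. We have not removed the factor $n^\varepsilon$ for unbounded volatility with $H=1/2$. Theorem \ref{thSDE} requires moments of $L$ and non-overlapping increments, so it does not contain all the cases treated in \cite{AJP}.
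\end{rem}

\section{Proof of Theorem \ref{smooth}}\label{pfsmooth}

We may assume that the right-hand side is finite. Put $u(s,R,y)=\E f(s+R^{1/2}N,y)$. Then $u(s,R+v,y)=\E u(s+v^{1/2}N,R,y)$, and the derivative of $u$ with respect to $R$ in the direction $v$ is $\frac12\operatorname{tr}(v\nabla_s^2u)$. In this section let $R_i=V_n-V_i$. We have
\[
f(S_n,Y)-u(0,V_n,Y)=\sum_{i=1}^n\big(u(S_{i-1}+\xi_i,R_i,Y)-u(S_{i-1},R_i+v_i,Y)\big).
\]
By Taylor's formula in $s$, the $i$-th summand equals
\[
\xi_i^\top\nabla_su+\tfrac12\operatorname{tr}\big((\xi_i\xi_i^\top-v_i)\nabla_s^2u\big)+O\big(|\xi_i|^3+|v_i|^{3/2}\big),
\]
where the derivatives are evaluated at $(S_{i-1},R_i,Y)$. Each derivative in $(R,y)$ uses at most two derivatives of $f$. Hence, as functions of $(R,y)$, the entries of $\nabla_su$ are bounded in $C^2$ and those of $\nabla_s^2u$ are bounded in $C^1$. Since $S_{i-1}$ is $\f_{i-1}$-measurable, conditioning on $\f_{i-1}$ gives the result.\qed

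\section{Proof of Theorem \ref{main}}\label{pfmain}

\subsection{The interpolation and some definitions}

Put $\mathcal B=\sum_i\|w_i\mathcal L_i\|_{(i)}$ and assume that $\dd\mathcal B<\infty$. Note that $\mathcal B\ge e_n\ge n^{-1/2}$. In this section $C$, $c$, $c_1$ and the constants in $O(\cdot)$ are absolute and do not depend on $q$, which we fix in Section \ref{loc}.

We choose the smoothing parameter in terms of the unknown distance:
\[
\delta=d_K(T,U),\qquad\epsilon=\max\{n^{-1/2},\delta/(10\dd)\}\le1 .
\]
The density of $U$ is at most $\dd/2$, so $\P[|T-x|\le t]\le\dd t+2\delta$. Integrating this bound, we obtain for all $\rho\ge\epsilon$
\begin{equation}\label{conc}
\E\big(1+|x-T|/\rho\big)^{-2}\le\dd\rho+2\delta\le21\,\dd\rho,
\end{equation}
and the same holds for $U$. Fix $x\in\R$ and define
\[
u(s,R,y)=\Phi\Big(\frac{x-sy^{-\beta}}{\sqrt{Ry^{-2\beta}+\epsilon^2}}\Big),\qquad u^{(k)}=\partial_s^ku,\qquad u_i^{(k)}=u^{(k)}(S_i,R_i,V),\qquad u_i=u_i^{(0)}.
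\]
Then $\partial_Ru=\frac12\partial_s^2u$ and $u_0=\P[U+\epsilon N'\le x\,|\,\f]$. Our goal is the estimate
\begin{equation}\label{goal}
\Big|\E\Big[G\Big(\Phi\Big(\frac{x-T}\epsilon\Big)-u_0\Big)\Big]\Big|\le C\dd\mathcal B,\qquad G\in\{1,F\}.
\end{equation}

Fix $i$. Write $r=r_i$ and $\Gamma=\Gamma_i\ge4$, and put
\[
\rho=\sqrt{r+\epsilon^2},\qquad\widehat V=V_{i-1}+r,\qquad\omega=\big(1+|x-S_{i-1}\widehat V^{-\beta}|/\rho\big)^{-2}.
\]
The weight $\omega$ is $\f_{i-1}$-measurable, and $n^{-1/2}\le\sqrt r\le\rho\le\sqrt2$. For $\gamma\ge1$, call a point $(s,R,y)$ with $R\ge0$ \emph{$\gamma$-admissible} if
\[
|s-S_{i-1}|\le\gamma\sqrt r,\quad|y-\widehat V|\le\gamma r,\quad r^{1/4}|S_{i-1}|\le\gamma,\quad y,\ \widehat V,\ \frac{R+\epsilon^2}{\rho^2}\in[\gamma^{-1},\gamma].
\]

\begin{lemma}\label{deriv}
At a $\gamma$-admissible point, for $1\le k\le9$ and $0\le j\le2$,
\[
|\partial_y^ju^{(k)}|\le C\gamma^c\rho^{-k}(r^{1/4}\rho)^{-j}\,\omega,\qquad\omega\le C\gamma^c\big(1+|x-sy^{-\beta}|/\rho\big)^{-2}.
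\]
\end{lemma}

The proof is in Section \ref{tech}. We apply the lemma to two families of points.

First, the definition of $\Gamma$ gives $|\xi_i|\le\Gamma\sqrt r$, $v_i\le\Gamma r$ and $r/\Gamma\le R_i\le\Gamma r$. Thus $\widehat V/\Gamma\le V-v_i\le V\le2\Gamma\widehat V$. Together with $\br V\le\Gamma$, this shows that the following points are $2\Gamma^3$-admissible:
\begin{equation}\label{points}
s\text{ between }S_{i-1}\text{ and }S_i\text{, or }s=S_n;\qquad R\in[R_i,R_i+v_i];\qquad y\in[V-v_i,V].
\end{equation}

Second, for $a>0$ the point $(S_{i-1},ra,V_{i-1}+ra)$ is $\br a\gamma_0$-admissible, where $\gamma_0=\br{\widehat V}+r^{1/4}|S_{i-1}|$ is $\f_{i-1}$-measurable and at most $\Gamma^3$. Define the $\f_{i-1}$-measurable functions
\[
\phi_k(a)=u^{(k)}(S_{i-1},ra,V_{i-1}+ra).
\]
Differentiation in $a$ amounts to applying $r(\frac12\partial_s^2+\partial_y)$. Since $r\le\rho^2$ and $r^{3/4}\le\rho$, Lemma \ref{deriv} yields
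\begin{equation}\label{phik}
|\phi_k^{(j)}(a)|\le C\br a^c\gamma_0^c\rho^{-k}\omega,\qquad1\le k\le5,\quad0\le j\le2 .
\end{equation}

\subsection{The main decomposition}

Put $\mathcal E=\Gamma^c\omega\rho^{-1}e_i$. We claim that, for $m\in\{0,3\}$,
\begin{equation}\label{step}
u_i^{(m)}-u_{i-1}^{(m)}=\xi_i\phi_{m+1}(A_i)+\tfrac12(\xi_i^2-v_i)\phi_{m+2}(A_i)+\tfrac16\xi_i^3\phi_{m+3}(A_i)+O(\rho^{-m}\mathcal E).
\end{equation}
To see this, expand $u^{(m)}(S_{i-1}+\xi_i,R_i,V)$ to third order in $\xi_i$. Expand $u^{(m)}(S_{i-1},R_i+v_i,V)$ to first order in $v_i$, using the heat equation. All intermediate points are of the form \eqref{points}. We obtain the three terms of \eqref{step} with derivatives evaluated at $(S_{i-1},R_i,V)$, and a remainder $O(\Gamma^c\omega n^{-2}\rho^{-m-4})$. Now replace the last argument $V$ by $V-v_i=V_{i-1}+R_i$. In the term of order $k\in\{1,2,3\}$, this costs at most
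\[
C\Gamma^c\omega\,n^{-1-k/2}\rho^{-m-k-1}r^{-1/4}\le C\Gamma^c\omega\,\rho^{-m-1}n^{-3/2}r^{-3/4}.
\]
Both errors are $O(\rho^{-m}\mathcal E)$, which proves \eqref{step}. In the same way,
\begin{equation}\label{step2}
n^{-3/2}\big|u_{i-1}^{(3)}-\phi_3(A_i)\big|\le C\Gamma^c\omega\,n^{-5/2}\big(\rho^{-5}+\rho^{-4}r^{-1/4}\big)\le C\mathcal E .
\end{equation}

We remove the skewness by a corrector. Let $b_i=\frac16n^{-1/2}\kappa_ir_{i+1}$, with $r_{n+1}=0$. As $b_0=b_n=0$, the difference $u_n-u_0$ is the sum of the increments $\Theta_i$ of $u_i+b_iu_i^{(3)}$. They are
\[
\Theta_i=u_i-u_{i-1}+b_i\big(u_i^{(3)}-u_{i-1}^{(3)}\big)-\tfrac16n^{-3/2}\kappa_iu_{i-1}^{(3)}+\tfrac16n^{-1/2}r_i(\kappa_i-\kappa_{i-1})u_{i-1}^{(3)}.
\]
We have $|b_i|\le|\kappa_i|n^{-1/2}\rho^2\le|\kappa_i|\rho^3$. In particular $b_i\xi_i^3\phi_6(A_i)=O(\Gamma^c\omega n^{-2}\rho^{-4})=O(\mathcal E)$. By \eqref{step} and \eqref{step2},
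\begin{align}\label{Theta}
\Theta_i={}&\xi_i(\phi_1+b_i\phi_4)(A_i)+\tfrac12(\xi_i^2-v_i)(\phi_2+b_i\phi_5)(A_i)+\tfrac16(\xi_i^3-n^{-3/2}\kappa_i)\phi_3(A_i)\notag\\
&+O\big(\Gamma^c\omega\rho^{-1}(e_i+n^{-1/2}|\kappa_i-\kappa_{i-1}|)\big).
\end{align}
By \eqref{phik}, the three functions of $A_i$ in \eqref{Theta} belong to $\mathcal C$ after division by $C(\gamma_0+|\kappa_i|)^c\rho^{-k}\omega$, with $k=1,2,3$ respectively, provided $q\ge c$. These divisors are $\f_{i-1}$-measurable, and $\rho^{-k}\le\rho^{-1}r^{-(k-1)/2}$. The definition \eqref{lev} therefore gives
\begin{equation}\label{onestep}
\big|\E_{i-1}[G\Theta_i]\big|\le C\rho^{-1}\omega\,\E_{i-1}[\Gamma^c]\,\mathcal L_i .
\end{equation}

It remains to compare $\Phi((x-T)/\epsilon)=u(S_n,0,V)$ with $u_n=u(S_n,1/n,V)$. Take $i=n$. Since $\epsilon^2\ge1/n$, the points $(S_n,R,V)$ with $0\le R\le1/n$ are $2\Gamma^3$-admissible. The difference is thus $O(\Gamma^c\omega n^{-1}\rho^{-2})=O(\mathcal E)$, and it also obeys the bound \eqref{onestep}.

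\subsection{Treatment of the weight $\omega$}\label{loc}

The point $(S_n,R_i,V)$ is of the form \eqref{points}. By Lemma \ref{deriv}, there is $c_1$ such that $\omega\Gamma^{-c_1}\le C(1+|x-T|/\rho)^{-2}$. Set $J=\omega/\E_{i-1}\Gamma^{c_1}$, so that $0\le J\le1$. Jensen's inequality and \eqref{conc} give
\[
\E J\le\E\big[\omega\,\E_{i-1}\Gamma^{-c_1}\big]=\E[\omega\Gamma^{-c_1}]\le C\dd\rho .
\]
Fix $q\ge3$ larger than $c_1$ and all the exponents $c$ above. By H\"older's inequality, $\E_{i-1}[\Gamma^c]\E_{i-1}[\Gamma^{c_1}]\le w_i$. From \eqref{onestep} and the definition \eqref{norm}, we conclude that
\[
|\E[G\Theta_i]|\le C\rho^{-1}\E[Jw_i\mathcal L_i]\le C\rho^{-1}\max\{\E J,\sqrt r\}\,\|w_i\mathcal L_i\|_{(i)}\le C\dd\|w_i\mathcal L_i\|_{(i)}.
\]
Summation over $i$ proves \eqref{goal}.

\subsection{Removal of the smoothing}

We use the classical smoothing argument. Let $\Psi(x)=\P[T\le x]-\P[U\le x]$, and suppose that $\sup\Psi=\delta$; the case $\inf\Psi=-\delta$ is symmetric. For $y\ge0$ we have $\Psi(x+y)\ge\Psi(x)-\dd y$. Since $\P[|N'|\le2]\ge0.95$,
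\[
\sup_x\E\Psi(x+2\epsilon-\epsilon N')\ge0.9\,\delta-4\dd\epsilon .
\]
By \eqref{goal} with $G=1$, the left-hand side is at most $C\dd\mathcal B$. Hence
\[
\delta\le C\dd\mathcal B+5\dd\epsilon\le C\dd\mathcal B+5\dd n^{-1/2}+\delta/2 .
\]
It follows that $\delta\le C\dd\mathcal B$ and $\epsilon\le C\mathcal B$. Finally, $|\one_{\{t\le x\}}-\Phi((x-t)/\epsilon)|\le C(1+|x-t|/\epsilon)^{-2}$ and $\E[Fu_0]=\E[F\Phi((x-U)/\epsilon)]$. Applying \eqref{conc} to $T$ and $U$, and \eqref{goal} with $G=F$, we get $\Delta(F)\le C\dd(\mathcal B+\epsilon)\le C\dd\mathcal B$.\qed

\section{Proof of Theorem \ref{reg}}\label{pfreg}

The weights are controlled by the next lemma, proved in Section \ref{tech}.

\begin{lemma}\label{mom}
Let the $\kappa_i$ be uniformly bounded. Under $\mathbf H_1$, the variables $\Gamma_i$ are bounded in every $L^p$, $p<\infty$. Under $\mathbf H_2$, we also have $\E_{i-1}\br{A_i}^p\le C_p$ and $\|(w_i-C)^+\|_2\le Cr_i^{1/2}$.
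\end{lemma}

In particular $\dd\le C$.

For part 1, take $\kappa_i=0$. By \eqref{norm} and H\"older's inequality, $\|w_iZ\|_{(i)}\le r_i^{-1/p}\|w_iZ\|_{p/2}\le C_pr_i^{-1/p}\|Z\|_p$. Moreover $\ell_i(\xi_i^3)\le\E_{i-1}[|\xi_i|^3\br{A_i}^q]$, which is $O(n^{-3/2})$ in $L^p$. The claim follows from $e_i\le2n^{-3/2}r_i^{-1}$ and $\sum_in^{-3/2}r_i^{-1-1/p}\le C_pn^{-1/2+1/p}$.

Under $\mathbf H_2$, the Cauchy--Schwarz inequality gives
\[
\|w_iZ\|_{(i)}\le C\|Z\|_{(i)}+r_i^{-1/2}\|(w_i-C)^+\|_2\|Z\|_2\le C\min\{\|Z\|_\infty,\ r_i^{-1/4}\|Z\|_2\}.
\]
Since now $\ell_i(\xi_i^3)\le Cn^{-3/2}$ almost surely, the choice $\kappa_i=0$ proves part 2.

For part 3, group the indices according to the interval $(2^{-k-1},2^{-k}]$ that contains $r_i$. Let $i^*$ be the first index in the group of $i$, and put $\kappa_i=\tilde\kappa_{i^*}$. As $t_i-t_{i^*}\le r_i$, condition \eqref{skew} yields
\[
\sum_ir_i^{-5/4}\big\|\ell_i(\xi_i^3-n^{-3/2}\kappa_i)\big\|_2\le C\sum_i\big(n^{-7/4}r_i^{-5/4}+n^{-3/2}r_i^{-3/4}\big)\le Cn^{-1/2}.
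\]
The difference $\kappa_i-\kappa_{i-1}$ vanishes unless $i=i^*$, and in that case its $L^2$ norm is at most $Cr_i^{1/2}$. Hence $\sum_ir_i^{-1/4}\|\kappa_i-\kappa_{i-1}\|_2\le C\sum_k2^{-k/4}\le C$, and part 3 follows.

Finally, the negative moments of $V$ give
\begin{equation}\label{unreg}
\P[V_n<n^{-1/2}]\le C/n,\qquad1\le\sqrt{V/V_n}\le1+n^{-1/2}\ \text{ on }\{V_n\ge n^{-1/2}\}.
\end{equation}
Since $x\varphi(x)$ is bounded, it follows that $d_K(S_n/\sqrt{V_n},N)\le d_K(S_n/\sqrt V,N)+Cn^{-1/2}$.\qed

\section{Proofs of Theorems \ref{thRV}, \ref{thEdge} and \ref{thSDE}}\label{pfappl}

In this section $\f_i$ is the $\sigma$-algebra at time $t_i$. Estimates in $L^p$ hold for every finite $p$, with constants depending on $p$.

\subsection{Proof of Theorem \ref{thRV}}\label{pfRV}

Take $\xi_i=\sqrt n\big((\Delta_iX)^2-\int_{I_i}\sigma_t^2dt\big)$ and $v_i=\frac23n(\Delta_iX)^4$, so that $\mathcal T_n=S_n/\sqrt{V_n}$. For $t\in I_i$, put $\bar X_t=X_t-X_{t_{i-1}}$ and $\xi(t)=2\sqrt n\int_{t_{i-1}}^t\bar X_sdX_s$. It\^o's formula gives
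\begin{equation}\label{ito}
\xi_i=2\sqrt n\int_{I_i}\bar X_t\,dX_t,\qquad\xi_i^2-v_i=\int_{I_i}\Big(4\sqrt n\,\xi(t)\bar X_t-\frac83n\bar X_t^3\Big)dX_t .
\end{equation}
Both $\bar X_t$ and the second integrand are $O(n^{-1/2})$ in $L^p$.

\subsubsection*{The moment hypotheses}
By \eqref{ito} and the Burkholder--Davis--Gundy inequality, the first three variables in \eqref{four} are bounded in $L^p$. Put $c_i=n\E_{i-1}\int_{I_i}\sigma_t^2dt$. Then $1/c_i$ is bounded in $L^p$ by Jensen's inequality. Since $\alpha_i\ge1/n$ and $\alpha_i\ge\frac23(n\E_{i-1}(\Delta_iX)^2)^2$,
\[
c_i=n\E_{i-1}(\Delta_iX)^2-\sqrt n\,\E_{i-1}\xi_i\le\sqrt{\alpha_i}\,\big(2+n|\E_{i-1}\xi_i|\big).
\]
This proves $\mathbf H_1$. When $b,\sigma,1/\sigma$ are bounded, the same estimates hold conditionally and prove $\mathbf H_2$.

\subsubsection*{Derivatives of the future variance}
Let $s<t$ be in $I_i$, let $j>i$, and put $K_j=K((j-i)/n)$. Then $\int_{I_j}K(u-t)^2du\le Cn^{-1}K_j^2$ and $K_j\le K(t-s)$. Differentiating under the integrals that define $\Delta_jX$, we obtain from $\mathbf V(H)$
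\[
\|D_t\Delta_jX\|_p\le Cn^{-1/2}K_j,\qquad\|D_sD_t\Delta_jX\|_p\le Cn^{-1/2}K(t-s)K_j .
\]
Therefore $\|D_tv_j\|_p\le Cn^{-1}K_j$ and $\|D_sD_tv_j\|_p\le Cn^{-1}K(t-s)K_j$. As $n^{-1}\sum_{j>i}K_j\le Cr_iK(r_i)$,
\begin{equation}\label{DA}
\|D_tA_i\|_p\le CK(r_i),\qquad\|D_sD_tA_i\|_p\le CK(t-s)K(r_i).
\end{equation}
Let $G=\phi(A_i)$ with $\phi\in\mathcal C$. The chain rule dominates $G$ and its first two derivatives by variables that do not depend on $\phi$. We always estimate these dominating variables, so our bounds pass to the supremum in \eqref{lev}. By Lemma \ref{mom} and $K(r_i)\le K(t-s)$, the variable $G$ is bounded in $L^p$ and satisfies \eqref{DA} in place of $A_i$.

\subsubsection*{The leverage coefficients}
Put $\mathcal D_tG=\sigma_tD_tG+b_tG$. For an adapted integrand $z$, the duality formula of Malliavin calculus \cite[Section 1.3]{Nua} reads
\begin{equation}\label{dual}
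\E_{i-1}\Big[G\int_{I_i}z_t\,dX_t\Big]=\int_{I_i}\E_{i-1}[z_t\,\mathcal D_tG]\,dt .
\end{equation}
We apply it to the first integral in \eqref{ito}, and then again to $\bar X_t$. With the double integral taken over $s<t$ in $I_i$,
\begin{equation}\label{dual2}
\E_{i-1}[\xi_iG]=2\sqrt n\iint\E_{i-1}[\mathcal D_s\mathcal D_tG]\,ds\,dt .
\end{equation}
The product rule gives $\|\mathcal D_s\mathcal D_tG\|_p\le CK(t-s)K(r_i)$, and $\iint K(t-s)\,ds\,dt\le Cn^{-3/2-H}$. One application of \eqref{dual} handles $\xi_i^2-v_i$. Altogether,
\[
\|\lambda_i\|_p\le C\big(n^{-1-H}r_i^{H-1/2}+n^{-3/2}r_i^{H-1}\big).
\]
For $1/p<H$ this yields $\sum_ir_i^{-1/p}\|\lambda_i\|_p\le Cn^{-H}$. Parts 1 and 2 follow from part 1 of Theorem \ref{reg} with $p$ large.

\subsubsection*{The third moment}
Under the assumptions of part 3, $\sum_ir_i^{-1/4}\|\lambda_i\|_2\le Cn^{-1/2}$. It remains to verify \eqref{skew}. Put
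\[
\tilde\kappa_i=8\sigma_{t_{i-1}}^6,\qquad\xi_i^0=\sqrt n\,\sigma_{t_{i-1}}^2\big((\Delta_iW)^2-1/n\big).
\]
The first condition in \eqref{skew} is clear. As $\sigma$ is bounded, $\|\sigma_t-\sigma_{t_{i-1}}\|_4\le Cn^{-1/4}$ on $I_i$, and \eqref{ito} gives $\|\xi_i-\xi_i^0\|_2\le Cn^{-3/4}$. By the conditional Cauchy--Schwarz inequality and Lemma \ref{mom},
\[
\ell_i\big(\xi_i^3-(\xi_i^0)^3\big)\le Cn^{-1}\big(\E_{i-1}|\xi_i-\xi_i^0|^2\big)^{1/2},
\]
which is $O(n^{-7/4})$ in $L^2$. Since $\E(N^2-1)^3=8$, the variable $(\xi_i^0)^3-n^{-3/2}\tilde\kappa_i$ is an It\^o integral over $I_i$ with respect to $W$, with integrand $O(n^{-1})$ in $L^p$. By duality and \eqref{DA}, its leverage is $O(n^{-2})$ in $L^2$. This proves \eqref{skew} and the theorem.\qed

\subsection{Proof of Theorem \ref{thEdge}}

In the model \eqref{rough}, for $s<t<u$,
\[
D_t\sigma_u=\varrho\dot\sigma_uK(u-t),\qquad\|D_sD_t\sigma_u\|_p\le CK(u-s)K(u-t).
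\]
Thus $\mathbf V(H)$ holds, and we keep the notation of Section \ref{pfRV}. The processes $\sigma$ and $\dot\sigma$ are $H$-H\"older in $L^p$. Fix
\[
\gamma=\tfrac1{10}\min\{H,\tfrac12-H\},\qquad h=1/\lceil n^\gamma\rceil,\qquad\eta=h^{H/2}.
\]

\subsubsection*{Extraction of the leading term}
For $t\in I_i$, define
\[
\theta_t=2\sqrt n\int_{t_{i-1}}^t\sigma_sD_s\sigma_t\,ds=2\sqrt n\,\varrho\dot\sigma_t\int_{t_{i-1}}^t\sigma_sK(t-s)\,ds .
\]
This process is adapted, and $\|\theta_t\|_p\le Cn^{-H}$. Put
\[
\zeta_i=\int_{I_i}\theta_t\,dW_t,\qquad\tilde\xi_i=\xi_i-\zeta_i,\qquad\widetilde T=V^{-1/2}\sum_i\tilde\xi_i,\qquad M=n^H\sum_i\zeta_i .
\]
The array $(\tilde\xi_i,v_i)$ satisfies $\mathbf H_1$, and $S_n/\sqrt V=\widetilde T+n^{-H}M/\sqrt V$.

Let $\mathfrak p$ be the $1$-periodic function equal to $2y^{H+1/2}/(H+\frac12)$ on $(0,1]$. We freeze the volatility on the grid of mesh $h$. With sums over $0\le l<1/h$, put
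\[
M_h=\varrho\sum_l\sigma_{lh}\dot\sigma_{lh}\int_{lh}^{(l+1)h}\mathfrak p(nt)\,dW_t,\qquad\mathcal V_h=2h\sum_l\sigma_{lh}^4,\qquad Q=\frac{M_h}{\sqrt{\mathcal V_h}}.
\]
H\"older continuity gives $\|M-M_h\|_p\le Ch^H$ and $\|\Delta_iX-\sigma_{t_{i-1}}\Delta_iW\|_p\le Cn^{-1/2-H}$. The latter bound and Burkholder's inequality give $\|V-\mathcal V_h\|_p\le Ch^H$. The variables $M_h$, $1/V$ and $1/\mathcal V_h$ are bounded in $L^p$, so $\|M/\sqrt V-Q\|_p\le Ch^H$. By \eqref{unreg}, $n^{H-1/2}\le Ch^H$ and Markov's inequality with a large exponent,
\begin{equation}\label{close}
\P\big[|\mathcal T_n-\widetilde T-n^{-H}Q|>n^{-H}\eta\big]\le C/n .
\end{equation}

\subsubsection*{A stable Berry--Esseen bound for $\widetilde T$}
Let $\chi$ be smooth and supported in $[-1,1]$, with $0\le\chi\le1$ and $\sum_{k\in\mathbb Z}\chi(\cdot-k)=1$. Put $F_k=\chi(Q/\eta-k)$. We claim that
\begin{equation}\label{stableBE}
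\sup_{k,x}\big|\E[F_k\one_{\{\widetilde T\le x\}}]-\Phi(x)\E F_k\big|\le C\big(h^{-5}n^{-1/2}+n^{-2H}+n^{-1/2+\gamma}\big).
\end{equation}

We first refine \eqref{DA}. For $s<t$ in $I_i$ and $u\in I_j$, we have $K(u-s)\le CK_j$ if $j\ge i+2$. If $j=i+1$, then $K(u-s)\le K(t-s)$, whose average over $s<t$ is at most $CK_j$. Hence the average of $\|D_sD_tv_j\|_p$ is at most $Cn^{-1}K_j^2$. Summing over $j$, we find
\[
\iint\|D_sD_tA_i\|_p\,ds\,dt\le Cn^{-2}K(r_i)^2 .
\]
Next, put $\bar K(t)=1+\sum_{l<1/h}K(lh-t)\one_{\{t<lh\}}$. The explicit form of $Q$ gives $\|D_tQ\|_p\le C\bar K(t)$ and $\|D_sD_tQ\|_p\le C\bar K(s)\bar K(t)$. Let $\Lambda(t)=\bar K(t)+K(1-t)$, and let $G$ be $\phi(A_i)$ or $F_k\phi(A_i)$. Since $\eta\ge h$ and $1-t\le r_i$ on $I_i$,
\[
\|D_tG\|_p\le Ch^{-1}\Lambda(t),\qquad\iint\|D_sD_tG\|_p\,ds\,dt\le Ch^{-2}n^{-1}\int_{I_i}\Lambda^2 .
\]

By the choice of $\theta$, subtracting $\zeta_i$ cancels the term with $D_s\sigma_t$ in \eqref{dual2}. This leaves
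\[
\E_{i-1}[\tilde\xi_iG]=2\sqrt n\iint\E_{i-1}[\sigma_s\sigma_tD_sD_tG]\,ds\,dt,\qquad\|\ell_i(\tilde\xi_i)\|_p\le Ch^{-2}n^{-1/2}\int_{I_i}\Lambda^2 .
\]
For the second coefficient, write $\tilde\xi_i^2-v_i=(\xi_i^2-v_i)-2\xi_i\zeta_i+\zeta_i^2$. By \eqref{ito} and It\^o's product formula,
\[
\tilde\xi_i^2-v_i=\int_{I_i}z_t\,dW_t-4\sqrt n\int_{I_i}\bar X_t\sigma_t\theta_t\,dt+\zeta_i^2,\qquad\|z_t\|_p\le Cn^{-1/2}.
\]
We apply duality to the first integral and to the factor $\bar X_t$ in the second. The formula for $\theta$ gives $\int_{t_{i-1}}^t\|D_s(\sigma_t\theta_t)\|_p\,ds\le Cn^{-1/2-2H}$, and $\|\zeta_i^2\|_p\le Cn^{-1-2H}$. Therefore
\[
\|\ell_i(\tilde\xi_i^2-v_i)\|_p\le Ch^{-1}n^{-1/2}\int_{I_i}\Lambda+Cn^{-1-2H}.
\]
Now $\int_0^1\bar K^2\le Ch^{-2}$, $\bar K=1$ on $[1-h,1]$, and $\gamma<H$. Consequently
\[
\int_0^1\big((1-t)^{-\gamma}\Lambda(t)^2+(1-t)^{-1/2-\gamma}\Lambda(t)\big)dt\le Ch^{-3}.
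\]
Part 1 of Theorem \ref{reg}, with $p=1/\gamma$ and $F=F_k$, proves \eqref{stableBE}.

\subsubsection*{The expansion}
The moments of $Q$ show that the indices $|k|>h^{-2}$ have total mass $\sum\E F_k=O(1/n)$. By the choice of $\gamma$, the right-hand side of \eqref{stableBE} is $o(h^2n^{-H})$. Where $F_k\ne0$, we have $|Q-k\eta|\le\eta$. Using \eqref{close} and then \eqref{stableBE}, we obtain, uniformly in $x$,
\begin{align*}
\P[\mathcal T_n\le x]&\le\sum_{|k|\le h^{-2}}\E\big[F_k\one_{\{\widetilde T\le x-n^{-H}(k-2)\eta\}}\big]+C/n\\
&=\sum_{|k|\le h^{-2}}\Phi\big(x-n^{-H}(k-2)\eta\big)\E F_k+o(n^{-H})=\E\Phi(x-n^{-H}Q)+o(n^{-H}).
\end{align*}
The matching lower bound follows with $k+2$ in place of $k-2$. By Taylor's formula,
\[
\P[\mathcal T_n\le x]=\Phi(x)-n^{-H}\varphi(x)\,\E Q+o(n^{-H}).
\]
Finally, we unfreeze the coefficients in $Q$ and use duality:
\[
\E Q=\varrho\int_0^1\mathfrak p(nt)\,\E\big[\sigma_t\dot\sigma_tD_t\mathcal V^{-1/2}\big]dt+o(1),\qquad D_t\mathcal V^{-1/2}=-4\varrho\mathcal V^{-3/2}\int_t^1\sigma_u^3\dot\sigma_uK(u-t)\,du .
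\]
The bounded functions $\mathfrak p(n\,\cdot)$ converge weakly to their mean $8/((2H+1)(2H+3))$. Hence $\E Q\to-\mu$.\qed

\subsection{Proof of Theorem \ref{thSDE}}

Let $\xi_i$ be the $i$-th summand of $Z^{(n)}$, including the factor $n^{-1/2}$, and let $v_i=\mathfrak g(Y_{t_{i-1}})/n$. Then $\mathbf H_2$ holds, and $A_i$ stays in a fixed compact subset of $(0,\infty)$. For $\phi\in\mathcal C$, the Markov property gives $\E_i\phi(A_i)=\Psi(Y_{t_i})$, where
\[
\Psi(y)=\E\,\phi\Big(\frac{1+\sum_{l=0}^{n-i-1}\mathfrak g(Y^y_{l/n})}{n-i+1}\Big).
\]
The flow $y\mapsto Y_t^y$ is twice continuously differentiable, and its first two derivatives are bounded in every $L^p$, uniformly in $y$ and $t\le1$ \cite[Section 3]{Kun}. Hence $\Psi$ is bounded in $C^2$, uniformly in $\phi$, $i$ and $n$. We expand $\Psi(Y_{t_i})$ around $Y_{t_{i-1}}$ and use $\E_{i-1}\xi_i=0$ and $\E_{i-1}|\Delta_iY|^2\le C/n$. This gives
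\[
\ell_i(\xi_i)\le Cn^{-1/2}(\mathfrak c_n+n^{-1}),\qquad\ell_i(\xi_i^2-v_i)\le Cn^{-1}(\mathfrak b_n+n^{-1/2}).
\]
Under the additional assumption, the same argument proves \eqref{skew} with $\tilde\kappa_i=\mathfrak k(Y_{t_{i-1}})$. Theorem \ref{reg} with $\beta=0$ now gives the stated bound for $d_K(Z^{(n)},\sqrt VN)$. Both $V$ and $\int_0^1\mathfrak g(Y_t)dt$ are bounded away from zero, and they differ by $O(n^{-1/2})$ in $L^1$. Replacing one by the other therefore changes the distance by $O(n^{-1/2})$.\qed

\section{Technical lemmas}\label{tech}

\begin{proof}[Proof of Lemma \ref{deriv}]
Put $\tau=(Ry^{-2\beta}+\epsilon^2)^{1/2}$ and $z=(x-sy^{-\beta})/\tau$. Admissibility implies $\gamma^{-1}\le\tau/\rho\le\gamma$, $|s|\le2\gamma r^{-1/4}$, and
\[
|sy^{-\beta}-S_{i-1}\widehat V^{-\beta}|\le\gamma^{3/2}\sqrt r+\gamma r^{-1/4}\cdot\gamma^{5/2}r\le2\gamma^4\rho .
\]
So the three numbers $1+|z|$, $1+|x-sy^{-\beta}|/\rho$ and $\omega^{-1/2}$ agree up to factors $C\gamma^c$. This proves the second assertion.

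For the first, write $u^{(k)}=(-y^{-\beta}/\tau)^k\Phi^{(k)}(z)$. Since
\[
\partial_y\log\tau=-\frac\beta y\cdot\frac{Ry^{-2\beta}}{\tau^2},\qquad0\le\frac{Ry^{-2\beta}}{\tau^2}\le1,
\]
the first two $y$-derivatives of $\log\tau$ are bounded by $C\gamma^c$, as are those of $y^{-\beta}$. From $\partial_yz=\beta sy^{-\beta-1}/\tau-z\,\partial_y\log\tau$ and $r^{1/4}\rho\le\sqrt2$, we deduce
\[
|\partial_y^jz|\le C\gamma^c(1+|z|)(r^{1/4}\rho)^{-1},\qquad j=1,2.
\]
By the chain rule, $|\partial_y^ju^{(k)}|$ is at most $C\gamma^c\rho^{-k}(r^{1/4}\rho)^{-j}$ times $(1+|z|)^c\varphi(z)$. The last factor is bounded by $C(1+|z|)^{-2}\le C\gamma^c\omega$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{mom}]
We have $A_n=1$. For $0\le i<n$, put
\[
m=n-i,\qquad\bar\alpha=\frac1m\sum_{j>i}\alpha_j,\qquad M=\sum_{j>i}n(v_j-\E_{j-1}v_j).
\]
Then $(m+1)A_i=1-m/n+m\bar\alpha+M$ and $(m+1)A_i\ge1$. Assume $\mathbf H_1$. By the inequalities of Minkowski and Jensen, $A_i$ and $\br{\bar\alpha}$ are bounded in every $L^p$. By Burkholder's inequality, $\|M\|_p\le C_p\sqrt m$. Hence the event $E=\{|M|>m\bar\alpha/2\}$ has probability at most $C_pm^{-p}$ for every $p$. Outside $E$ we have $\bar\alpha/4\le A_i\le1+2\bar\alpha$. Thus
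\begin{equation}\label{Abound}
\br{A_i}\le C\br{\bar\alpha}+\Xi_i,\qquad\Xi_i=(A_i+m+1)\one_E,\qquad\|\Xi_i\|_p\le C_p/m .
\end{equation}
The case $i=0$ controls $V=(1+1/n)A_0$. Splitting $S$ into a martingale and its compensator, we also get $\|S_n-S_{i-1}\|_p\le C_p\sqrt{r_i}$ and $\|S_{i-1}\|_p\le C_p$. This proves the first assertion.

Under $\mathbf H_2$, we have $\br{\bar\alpha}\le C$, and the estimates of $\Xi_i$ and $S_n-S_{i-1}$ hold conditionally on $\f_{i-1}$. This gives $\E_{i-1}\br{A_i}^p\le C_p$ and
\[
w_i\le C+C\,\E_{i-1}\Xi_0^{2q}+Cr_i^{1/2}|S_{i-1}|^{2q}.
\]
By \eqref{Abound}, the last two terms have $L^2$ norm at most $C(n^{-1}+r_i^{1/2})\le Cr_i^{1/2}$.
\end{proof}

\end{document}
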